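\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\SSS}{\mathcal{S}}
\newcommand{\Top}{\mathrm{Top}}

\begin{document}

\title[A vanishing theorem for equicontinuous foliations]{The Bott--Pasternack vanishing theorem for equicontinuous foliations}
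\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend Pasternack's vanishing theorem from Riemannian foliations to equicontinuous topological foliations. On a closed manifold and in codimension $q$, every real characteristic class of the normal microbundle vanishes in degrees above $q$, and integral classes of degree at least $q+2$ have canonical secondary classes. No differentiability is assumed. The only further hypothesis is quasi-analyticity of the closure of the holonomy pseudogroup, which is automatic wherever the Hilbert--Smith conjecture holds.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

The real Pontryagin ring of the normal bundle of a smooth foliation of codimension $q$ vanishes above degree $2q$ \cite{Bott}. For Riemannian foliations, Pasternack lowered the bound to $q$ \cite{Pasternack}. His theorem is the starting point of the theory of secondary classes of Riemannian foliations \cite{LP,Hurder}.

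Ghys proposed that equicontinuous foliations be regarded as the topological Riemannian foliations \cite{Ghys}. This raises the problem of deciding which theorems on Riemannian foliations follow from equicontinuity alone. Here we solve it for Pasternack's theorem. The statement still makes sense, since a topological foliation has a normal microbundle and microbundles have rational Pontryagin classes.

The classical proof does not survive. It evaluates invariant polynomials on the curvature of the transverse Levi-Civita connection, and notes that a basic form of degree greater than $q$ is zero. We have no connection and no forms, and the transverse structure need not be smoothable. Moreover, vanishing theorems usually fail in low regularity: there is none for $C^0$ or $C^1$ Haefliger structures \cite{Mather,Thurston,Tsuboi}. Finally, topological $\R^q$-bundles have more characteristic classes than vector bundles do. For $q\geq4$, all their rational Pontryagin classes are algebraically independent \cite{GRW}.

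We replace the connection by a structure on the closure $\G$ of the holonomy pseudogroup. This is a proper topological groupoid. Each of its arrows extends uniquely to a local transformation, so $\G$ carries the topological analogue of a flat Cartan connection. This structure lets $\G$ act on the tangent microbundle of a transversal, and it defines a basic cohomology through which the characteristic classes factor. The main work is to bound the dimension of this cohomology.

\subsection*{The main results}
Let $\F$ be a topological foliation of codimension $q$ on a closed topological manifold $M$, with normal microbundle $\nu$. Write $\Top(q)$ for the group of homeomorphisms of $\R^q$ fixing the origin. We call $\F$ \textbf{quasi-analytic} if the closure of its holonomy pseudogroup has unique continuation (Definition~\ref{def:qa}).

\begin{theorem*}[Theorem~\ref{thm:vanishing}]
If $\F$ is equicontinuous and quasi-analytic, then the characteristic map of $\nu$,
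\[
H^k(B\Top(q);\R)\longrightarrow H^k(M;\R),
\]
is zero for every $k>q$. In particular, the rational Pontryagin ring of $\nu$ vanishes above degree $q$.
\end{theorem*}

As in the smooth theory, the reason for the vanishing produces secondary invariants.

\begin{theorem*}[Theorem~\ref{thm:secondary}]
Under the same hypotheses, every $c\in H^k(B\Top(q);\Z)$ with $k\geq q+2$ determines a class
\[
\hat c(\F)\in H^{k-1}(M;\R/\Z)
\]
whose Bockstein is $c(\nu)$. This class is natural under homeomorphisms of foliated manifolds.
\end{theorem*}

Quasi-analyticity is the standing hypothesis of topological Molino theory \cite{AM}. Proposition~\ref{prop:HS} shows that it follows from equicontinuity if the Hilbert--Smith conjecture holds in dimension $q$. That conjecture is a published theorem for $q\leq3$ \cite{MZ,Pardon}, and the recent preprint \cite{OpenAI} gives a proof in all dimensions. Granting that preprint, both theorems hold for \emph{every} equicontinuous foliation of a closed manifold. The theorems as stated above do not depend on it.

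\subsection*{Related work}
Equicontinuous pseudogroups go back to Sacksteder \cite{Sacksteder}. Their closures were constructed by \'Alvarez L\'opez and Candel \cite{AC09}. The compact-open topology on the resulting germs was studied by \'Alvarez L\'opez and Moreira Galicia \cite{AM}. Section~\ref{sec:closure} reproves the part of this theory that we need.

When all leaves are dense, the structure theory of \cite{AC10,AM} shows that the foliations considered here are transversely Riemannian for a suitable smooth structure on the transversal. In general no such structure exists (Example~\ref{ex:nonsmooth}), and we know of no earlier vanishing theorem in that case. For Riemannian foliations, the topological nature of basic cohomology was established by El Kacimi Alaoui and Nicolau \cite{EN}.

Our basic cohomology is an instance of the continuous cohomology of a space with two topologies \cite{Mostow}. It is a continuous version of Haefliger's differentiable cohomology \cite{Haefliger76}, which Accornero and Crainic developed for Lie groupoids with flat Cartan connections \cite{AccCr}. The averaging in Lemma~\ref{lem:transitive} is the usual one for proper groupoids \cite{Crainic}.

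\subsection*{Structure of the paper}
Section~\ref{sec:closure} constructs the groupoid $\G$. Section~\ref{sec:char} defines its basic cohomology and factors the characteristic map through it. Section~\ref{sec:local} gives a local normal form for $\G$, and Section~\ref{sec:vanishing} uses it to prove the main results. Section~\ref{sec:examples} contains examples and an application to foliations by curves.

Cohomology always means sheaf cohomology \cite{BredonSheaf}; for simplicial spaces we follow \cite{Deligne}. On manifolds it agrees with singular cohomology. The same holds on $B\Top(q)$, because $\Top(q)$ is locally contractible \cite{EK}.

\section{Equicontinuous pseudogroups and their closures}\label{sec:closure}

\subsection{Equicontinuity}
Fix a finite foliated atlas of $(M,\F)$, with distinguished submersions $f_i:M_i\to T_i\subset\R^q$ and transition maps $h_{ij}$, so that $f_i=h_{ij}\circ f_j$ locally. Put $T=\bigsqcup T_i$, and let $\HH$ be the holonomy pseudogroup on $T$. The \textbf{normal microbundle} $\nu$ is obtained by gluing the pullbacks $f_i^*\tau T$ of the tangent microbundle of $T$ by the germs of the $h_{ij}$.

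\begin{definition}\label{def:equi}
We call $\F$ \textbf{equicontinuous} if the following holds for some such atlas and some metric $d$ inducing the topology of $T$. The pseudogroup $\HH$ is generated by a family $\SSS$, closed under composition, inversion and restriction to open sets, such that:
\begin{itemize}
\item[(E1)] the elements of $\SSS$ have a common modulus of continuity;
\item[(E2)] for every compact $C\subset T$ there is $\delta>0$ such that every germ of $\HH$ with source $x\in C$ and target in $C$ is represented by an element of $\SSS$ defined on the ball $B(x,\delta)$.
\end{itemize}
\end{definition}

\begin{remark}
Condition (E2) adds nothing to the usual definition. There one takes charts that are relatively compact in larger charts, and asks for a common modulus of continuity for all compositions of the larger transition maps. For some $\varepsilon>0$, each larger transition map is defined on the $\varepsilon$-neighbourhood of the domain of the smaller one. Let $\delta$ correspond to $\varepsilon$ under the modulus. By induction on its length, a composition of the larger maps is defined on the $\delta$-ball about any point where the corresponding composition of the smaller maps is defined. Restricting these compositions to $T$ gives a family satisfying (E1) and (E2).
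\end{remark}

\subsection{The closure and quasi-analyticity}
Let $\overline\SSS$ be the family of maps $h:V\to T$, with $V$ open, which on each compact subset of $V$ are uniform limits of elements of $\SSS$. This family satisfies (E1) and is closed under composition and restriction.

It is also closed under inversion. Indeed, (E1) for the inverses of the approximating maps $h_n$ shows that $h$ is injective, so $h$ is open by invariance of domain. By a degree argument, any compact subset of $h(V)$ lies in the image of $h_n$ for large $n$. On it, $h_n^{-1}\to h^{-1}$ uniformly, again by (E1).

The \textbf{closure} $\overline\HH$ is the pseudogroup of homeomorphisms that locally belong to $\overline\SSS$.

\begin{definition}\label{def:qa}
We call $\F$ \textbf{quasi-analytic} if every element of $\overline\HH$ with connected domain which is the identity on a nonempty open set is the identity.
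\end{definition}

In that case, two elements of $\overline\HH$ with the same connected domain are equal as soon as they have one germ in common.

The Hilbert--Smith conjecture in dimension $q$ asserts that a locally compact group acting continuously and faithfully on a connected $q$-manifold is a Lie group.

\begin{proposition}\label{prop:HS}
If the Hilbert--Smith conjecture holds in dimension $q$, then every equicontinuous foliation of codimension $q$ is quasi-analytic.
\end{proposition}

\begin{proof}
Let $h\in\overline\HH$, and let $x$ be a point of its domain in the closure of the interior of its fixed set. It suffices to show that $h$ is the identity near $x$. We may assume that $h\in\overline\SSS$.

Since $h(x)=x$, (E1) and induction show that all iterates $h^n$, $n\in\Z$, are defined on some relatively compact ball $B(x,\delta)$. Choose a connected open neighbourhood $V$ of $x$ with $h^n(V)\subset B(x,\delta/2)$ for all $n$. Then $\Omega=\bigcup_n h^n(V)$ is open, connected and $h$-invariant.

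If $z\in V$ and $h^{n_k}(z)\to y$, then $h^{-n_k}(y)\to z$ by (E1), so $y\in\Omega$. Thus the orbits are relatively compact in $\Omega$. By Ascoli's theorem, the closure of $\{h^n|_\Omega\}$ is a compact group acting faithfully on $\Omega$. It is a Lie group by hypothesis, and it fixes a nonempty open set pointwise. By Newman's theorem, a compact Lie group of homeomorphisms of a connected manifold with this property is trivial \cite[Chapter III, \S9]{BredonTG}.
\end{proof}

From now on, $\F$ is equicontinuous and quasi-analytic.

\subsection{The closure groupoid}
Let $\G\rightrightarrows T$ be the groupoid of germs of $\overline\HH$, with source $s$ and target $t$. For $V\subset T$ open, let $Z_V$ be the set of elements of $\overline\SSS$ with domain $V$, with the compact-open topology.

\begin{proposition}\label{prop:groupoid}
Any two points of $T$ have open neighbourhoods $V$ and $W$, with $V$ connected and as small as we like, such that taking germs is a bijection
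\begin{equation}\label{eq:chart}
\{(h,z)\in Z_V\times V:\ h(z)\in W\}\longrightarrow s^{-1}(V)\cap t^{-1}(W).
\end{equation}
These charts make $\G$ a second countable, locally compact Hausdorff groupoid, and $(s,t):\G\to T\times T$ is proper.
\end{proposition}

\begin{proof}
We first check (E2) for $\overline\SSS$. Suppose that $h_n\in\SSS$ converge to $h$ on a connected neighbourhood $V_0$ of $x$, with $x,h(x)\in C$. Apply (E2) to a compact neighbourhood of $C$. This extends the germs of the $h_n$ at $x$ to maps $h_n'\in\SSS$ on a ball $B(x,\delta)$. By (E1) we may take $\delta$, depending only on $C$, so small that all their images lie in one compact set. We may assume $V_0\subset B(x,\delta)$, and then $h_n'=h_n$ on $V_0$ by quasi-analyticity. By Ascoli's theorem, a subsequence of the $h_n'$ converges to an extension of the germ of $h$.

Hence \eqref{eq:chart} is surjective for small $V$ and $W$. It is injective by quasi-analyticity. Ascoli's theorem also shows that the pairs $(h,z)$ with $z$ and $h(z)$ in given compact subsets of $V$ and $W$ form a compact set. Restriction to a smaller $V$ is continuous and injective, hence a homeomorphism on these compact sets. So the charts are compatible and locally compact, and $(s,t)$ is proper.

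Two germs are either separated by $(s,t)$ or lie in a common chart, so $\G$ is Hausdorff. The groupoid operations are continuous because composition and inversion are continuous for uniform convergence on small neighbourhoods.
\end{proof}

The same use of (E2) shows that the germs of $\overline\HH$ are exactly the germs of uniform limits of elements of $\HH$. In particular, $\G$ does not depend on $\SSS$ or $d$.

We call the sets $\{h\}\times V$ in \eqref{eq:chart} \textbf{plaques}. They play the role of the leaves of a flat Cartan connection. Let $N_p\G$ be the space of strings $(g_1,\dots,g_p)$ of composable arrows. Locally it is an open subset of $Z_{V_1}\times\dots\times Z_{V_p}\times V_p$, the last coordinate being $s(g_p)$. Its plaques are obtained by fixing the first $p$ coordinates. Face and degeneracy maps send plaques locally into plaques.

Let $\rho:T\to X=T/\G$ be the orbit map. It is open, and $X$ is Hausdorff because $(s,t)$ is proper. The maps $\rho\circ f_i$ glue to a continuous surjection $M\to X$, so $X$ is compact.

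\section{The characteristic map}\label{sec:char}

\subsection{Basic cohomology}
For a sheaf $\mathcal E$ on the simplicial space $N_\bullet\G$, we write $H^\bullet(\G;\mathcal E)$ for its cohomology.

\begin{definition}
Let $\RR$ be the sheaf on $N_\bullet\G$ of continuous real functions that are locally constant along plaques. The \textbf{basic cohomology} of $\G$ is $H^\bullet(\G;\RR)$.
\end{definition}

In a chart, $\RR$ is the inverse image of the sheaf of continuous functions on $Z_{V_1}\times\dots\times Z_{V_p}$. It contains the constant sheaves $\Z$ and $\R$. For $U\subset X$ open, let $\RR_U$ be the extension by zero of the restriction of $\RR$ to the part of $N_\bullet\G$ lying over $U$.

Let $M_\bullet$ be the \v Cech simplicial space of the cover $(M_i)$. With constant coefficients it has the cohomology of $M$. The germs of the $h_{ij}$ define a simplicial map $\gamma:M_\bullet\to N_\bullet\G$. Locally $\gamma$ takes values in a single plaque, so it pulls sections of $\RR$ back to locally constant functions. Therefore $\gamma^*$ factors as
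\begin{equation}\label{eq:factor}
H^\bullet(\G;\R)\longrightarrow H^\bullet(\G;\RR)\longrightarrow H^\bullet(M;\R).
\end{equation}
In the same way we obtain $\gamma^*:H^\bullet(\G;\RR/\Z)\to H^\bullet(M;\R/\Z)$.

\begin{lemma}\label{lem:morita}
Let $W\subset W'$ be open subsets of $T$ with $\rho(W)=\rho(W')$. Let $\mathcal E$ be a constant sheaf, $\RR$, $\RR/\Z$ or $\RR_U$. Then restriction is an isomorphism
\[
H^\bullet(\G|_{W'};\mathcal E)\cong H^\bullet(\G|_W;\mathcal E).
\]
\end{lemma}

\begin{proof}
First let $e:T'\to W'$ be a surjective local homeomorphism, and let $e^*\G$ be the pullback groupoid. The map $N_\bullet(e^*\G)\to N_\bullet(\G|_{W'})$ is a surjective local homeomorphism in each degree. The terms of its \v Cech nerve are the nerves of the pullbacks of $\G$ to $T'\times_{W'}\dots\times_{W'}T'$.

Each of these terms projects to $N_\bullet(e^*\G)$ by a simplicial homotopy equivalence over $N_\bullet(\G|_{W'})$. The inverse is the diagonal, and the homotopy is given by arrows lying over units. Cohomological descent therefore shows that $e^*$ is an isomorphism in cohomology.

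Now cover $W'$ by open sets $V_a$ that admit maps $h_a:V_a\to W$ in $\overline\HH$. Put $T'=W\sqcup\bigsqcup_aV_a$. Let $e:T'\to W'$ be given by the inclusions, and let $e':T'\to W$ be given by the identity and the $h_a$. Conjugation by the $h_a$ identifies $e^*\G$ with $e'^*\G$. It preserves plaques and the map to $X$, hence it preserves $\mathcal E$.

Restriction to the summand $W\subset T'$ is a left inverse of the isomorphism $e'^*$, so it is an isomorphism. Its composite with the isomorphism $e^*$ is the map in the statement.
\end{proof}

\subsection{Characteristic classes of the closure groupoid}

\begin{proposition}\label{prop:classes}
Let $\Lambda$ be an abelian group and $c\in H^k(B\Top(q);\Lambda)$. There is a class $c_\G\in H^k(\G;\Lambda)$, natural under restriction to open subsets of $T$, such that $\gamma^*c_\G=c(\nu)$.
\end{proposition}

\begin{proof}
We use the classifying space of \cite{Segal}. Let $\BB$ be the realization of the semi-simplicial space
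\[
N'_p=\bigsqcup_{i_0<\dots<i_p}N_p\G,\qquad i_0,\dots,i_p\in\mathbb N.
\]
A point of $\BB$ consists of barycentric coordinates $(t_i)$ and arrows $g_{ij}$, defined when $t_it_j>0$, with $g_{ij}g_{jl}=g_{il}$. The space $\BB$ is a Hausdorff quotient of a $\sigma$-compact, locally compact space, so it is paracompact. The $g_{ij}$ form a continuous cocycle on the open cover $\BB_i=\{t_i>0\}$.

This cocycle maps each intersection $\BB_{i_0}\cap\dots\cap\BB_{i_p}$ to $N_p\G$ by a homotopy equivalence: contract $(t_i)$ linearly to the barycentre. Hence $H^\bullet(\BB;\Lambda)\cong H^\bullet(N'_\bullet;\Lambda)$.

Next, the projection $N'_\bullet\to N_\bullet\G$ induces an isomorphism with coefficients in $\Lambda$. To see this, apply the same construction to the standard simplicial set $\Delta^n$. The result is acyclic, since any finite subcomplex lies in a cone with apex $(i,n)$ for $i$ large. By acyclic models, the projection is a natural chain homotopy equivalence for simplicial sets. The natural maps involved are integral combinations of simplicial operators. They therefore apply to the cosimplicial groups $H^b(N_\bullet\G;\Lambda)$, and the two spectral sequences agree from the second page on. Thus
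\[
H^\bullet(\BB;\Lambda)\cong H^\bullet(\G;\Lambda).
\]

Let $x_i:\BB_i\to T$ be the source of the unit $g_{ii}$. In a chart \eqref{eq:chart} we have $g_{ij}(b)=(h_b,x_j(b))$, with $h_b$ continuous in $b$. The map $(b,z)\mapsto(b,h_b(z))$ is a germ of isomorphism from $x_j^*\tau T$ to $x_i^*\tau T$. These germs satisfy the cocycle condition. Since $\BB$ is paracompact, they glue to a microbundle $\xi$ on $\BB$, just as for a Haefliger structure \cite{Haefliger71}.

By the Kister--Mazur theorem, in the form valid over paracompact bases \cite{Kister,Holm}, $\xi$ is represented by a $\Top(q)$-bundle, unique up to isomorphism. We define $c_\G=c(\xi)$.

Finally, a partition of unity subordinate to $(M_i)$ defines a map $M\to\BB$. It pulls $(g_{ij})$ back to the restriction of $\gamma$ to a shrinking of the cover. This map pulls $\xi$ back to $\nu$ and induces $\gamma^*$ in cohomology.
\end{proof}

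If $\F$ is transversely oriented, then $\overline\HH$ preserves the orientation and $\xi$ is oriented. Everything in this paper then holds for characteristic classes of oriented $\R^q$-bundles as well.

\section{The local structure of the closure}\label{sec:local}

\subsection{The local group at a point}
Fix $x\in T$. Choose a connected open neighbourhood $V$ of $x$ such that every arrow of $\G|_V$ extends to an element of $Z_V$. Put
\[
G=\{g\in Z_V:\ g(x)\in V\},\qquad K_x=\{g\in G:\ g(x)=x\}.
\]
Define products and inverses in $G$ by composing or inverting germs and then extending to $V$, whenever the result lies in $G$.

By Proposition~\ref{prop:groupoid}, $G$ is locally compact and $K_x$ is a compact group. The sets $\{g:g(x)\in O\}$, with $O$ a neighbourhood of $x$, form a basis of neighbourhoods of $K_x$.

Fix any bound on the length of products. By (E1), products of that length of elements close enough to $K_x$, and of their inverses, are defined and close to $K_x$. By quasi-analyticity they act near $x$ by composition, so multiplication is associative. Thus a neighbourhood of $K_x$ is a locally compact local group acting near $x$. All constructions below take place in such neighbourhoods, and we compute as in a group.

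We use three results on locally compact groups.
\begin{itemize}
\item[(a)] Every locally compact local group is locally isomorphic to a topological group \cite[Theorem 1.1]{DG}.
\item[(b)] Every locally compact group has an open subgroup containing arbitrarily small compact normal subgroups with Lie quotient. A locally compact group without small subgroups is a Lie group \cite{MZ}.
\item[(c)] One-parameter subgroups of the quotient of a locally compact group by a compact normal subgroup lift to the group \cite{MZ}.
\end{itemize}

\begin{lemma}\label{lem:yamabe}
Every neighbourhood of $K_x$ contains a compact subgroup $K\supset K_x$ with the following properties near the base point $o$ of $G/K$.
\begin{enumerate}
\item $G/K$ is a smooth Riemannian manifold. The elements near $K$ act by isometries whose derivatives of all orders depend continuously on the element.
\item The projection $G\to G/K$ has a continuous section $\sigma$ with $\sigma(o)=1$.
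\end{enumerate}
\end{lemma}

\begin{proof}
By (a), identify a neighbourhood of $1$ in $G$ with one in a locally compact group $\hat G$. By (b), there is an arbitrarily small compact subgroup $N_0\subset G$ with two properties. It is normalized by a neighbourhood of $1$, and it has a neighbourhood $O_0$ such that every subgroup contained in $O_0$ is contained in $N_0$.

The normalizer of $N_0$ in $K_x$ is open, so $N_0$ has finitely many conjugates $kN_0k^{-1}$ with $k\in K_x$. Let $N$ be their intersection. It is normalized by $K_x$ and by a neighbourhood of $1$. Every subgroup contained in the corresponding finite intersection of the sets $kO_0k^{-1}$ is contained in $N$.

Let $\hat G_1\subset\hat G$ be an open subgroup containing $N$ as a normal subgroup. Then $\hat G_1/N$ has no small subgroups, so it is a Lie group.

Put $K=K_xN$. Near $o$, the space $G/K$ is the quotient of the local Lie group $\hat G_1/N$ by a closed local subgroup, hence a manifold. Conjugation by $K$ acts on $\hat G_1/N$ by continuous local automorphisms, which are smooth. Every element near $K$ is the product of an element near $1$ and an element of $K$. So it acts smoothly, with derivatives depending continuously on it. Translating a $K$-invariant inner product on $T_o(G/K)$ gives the metric.

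For (2), choose one-parameter subgroups of $\hat G_1/N$ whose tangent vectors project to a basis of $T_o(G/K)$. Lift them to $\alpha_1,\dots,\alpha_j$ by (c). The map $(u_1,\dots,u_j)\mapsto\alpha_1(u_1)\cdots\alpha_j(u_j)$ gives the section.
\end{proof}

Let $Y_r\subset G/K$ be the open ball of radius $r$ about $o$, and let $G_r\subset G$ be its preimage. For small radii,
\[
G_r^{-1}=G_r,\qquad G_rG_{r'}\subset G_{r+r'},\qquad G_r\cong Y_r\times K.
\]
Fix $r$ so small that all of the above holds up to radius $100r$, and that Karcher's centre of mass \cite{Karcher} is defined in balls of that radius. The centre of mass depends continuously on the measure and is equivariant under isometries. It lies in any such ball on which the measure is concentrated.

Put $Y=Y_r\cong\R^j$, and let
\[
\LL=\{(g,y)\in G_{2r}\times Y:\ gy\in Y\}\rightrightarrows Y
\]
be the groupoid of the local action of $G$ on $Y$.

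\subsection{Slices}

\begin{proposition}\label{prop:slice}
There are an open neighbourhood $W$ of $x$ and a continuous map $\pi:W\to Y$ with the following properties.
\begin{enumerate}
\item Taking germs identifies $\G|_W$ with $\{(g,z)\in G_{2r}\times W:\ g\pi(z)\in Y\}$, and $\pi(gz)=g\pi(z)$ for every such pair.
\item If $\Sigma=\pi^{-1}(o)$, then $(y,v)\mapsto\sigma(y)v$ is a homeomorphism $Y\times\Sigma\to W$.
\item $K$ acts on $\Sigma$, and $\rho$ induces a homeomorphism $\Sigma/K\to\rho(W)$.
\end{enumerate}
\end{proposition}

\begin{proof}
An element of $G$ that sends a point of $Kx$ into $Kx$ belongs to $K$. By properness, $Kx$ therefore has a small $K$-invariant open neighbourhood $D$ such that every arrow of $\G|_D$ is the germ of an element of $G_r$. Choose a $K$-invariant continuous function $\varphi\geq0$ with $\{\varphi>0\}=D$.

For $z$ in the open set $W_1=G_{3r}D$, define a continuous function on $Y_{20r}$ by
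\[
F_z(gK)=\varphi(g^{-1}z).
\]
Write $z=g_0a$ with $g_0\in G_{3r}$ and $a\in D$. Then $F_z(g_0K)>0$. If $F_z(gK)>0$, then $g^{-1}g_0$ sends $a$ into $D$, so $g^{-1}g_0\in G_r$. Thus $F_z$ is concentrated on the open ball of radius $r$ about $g_0K$.

Let $\pi(z)$ be the centre of mass of $F_z\,\mathrm{vol}$. The map $\pi$ is continuous, and
\begin{equation}\label{eq:near}
\mathrm{dist}\big(\pi(g_0a),\,g_0K\big)<r.
\end{equation}
If $g\in G_{10r}$ and $z,gz\in W_1$, then $F_{gz}=F_z\circ g^{-1}$. Hence $\pi(gz)=g\pi(z)$.

Put $W=\{z\in W_1:\pi(z)\in Y\}$. It contains $x$ by \eqref{eq:near}. An arrow from $g_0a\in W$ to $g_0'a'\in W$ is the germ of some $g\in g_0'G_rg_0^{-1}\subset G_{7r}$. This $g$ is unique by quasi-analyticity. By equivariance it sends a point of $Y$ into $Y$, so $g\in G_{2r}$.

Conversely, let $z=g_0a\in W$ and $g\in G_{2r}$ with $g\pi(z)\in Y$. By \eqref{eq:near}, $gg_0K$ is within $r$ of $g\pi(z)$, so $gg_0\in G_{2r}$. Therefore $gz\in W_1$ and $\pi(gz)=g\pi(z)\in Y$. This proves (1).

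By (1), the map in (2) is well defined and has inverse $z\mapsto(\pi(z),\sigma(\pi(z))^{-1}z)$. Again by (1), the arrows between points of $\Sigma$ are given by $K$. So $\Sigma/K\to\rho(W)$ is a continuous bijection. It is open by (2), because $\rho$ is open.
\end{proof}

The slice $\Sigma$ is locally compact, but we do not claim that it is a manifold. In the coordinates of (2), an arrow $(g,y)\in\LL$ acts on $\Sigma$ through
\begin{equation}\label{eq:kappa}
\kappa(g,y)=\sigma(gy)^{-1}g\,\sigma(y)\in K.
\end{equation}

\section{The vanishing theorem}\label{sec:vanishing}

\subsection{The orbit directions}
The space $N_p\LL$ is open in $G^p\times Y$. We again write $\RR$ for the sheaf of continuous functions on it that are locally constant in the variable $y\in Y$.

Let $E$ be a real representation of $K$ in which every vector has open stabilizer. Then $E$ is a union of finite-dimensional subrepresentations, and on each of them $\kappa$ acts in a locally constant way. Twisting the last face map by $\kappa$ gives a sheaf $\RR\otimes E$ on $N_\bullet\LL$.

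\begin{lemma}\label{lem:transitive}
$H^a(\LL;\RR\otimes E)=0$ for $a>j=\dim Y$.
\end{lemma}

\begin{proof}
Let $\Omega^i$ be the sheaf on $N_\bullet\LL$ of $i$-forms in the variable $y$, all of whose $y$-derivatives are continuous in all the variables. The face maps preserve these sheaves by Lemma~\ref{lem:yamabe}(1). The Poincar\'e lemma with parameters gives a resolution
\[
0\to\RR\otimes E\to\Omega^0\otimes E\to\dots\to\Omega^j\otimes E\to0.
\]
It is therefore enough to prove that $H^p(\LL;\Omega^i\otimes E)=0$ for $p>0$.

These sheaves are fine on each $N_p\LL$. So their cohomology is that of the complex of global sections $\omega(g_1,\dots,g_p;y)$, where $y$ is the source of the last arrow. Its differential is
\begin{align*}
\delta\omega(g_1,\dots,g_{p+1};y)={}&\omega(g_2,\dots,g_{p+1};y)
+\sum_{l=1}^p(-1)^l\omega(\dots,g_lg_{l+1},\dots;y)\\
&+(-1)^{p+1}\big(g_{p+1}^*\,\omega(g_1,\dots,g_p;\cdot)\big)(y),
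\end{align*}
where $g_{p+1}^*$ acts on forms by pullback and on $E$ through $\kappa$.

Under $G_{100r}\cong Y_{100r}\times K$, the product of Riemannian volume and Haar measure is invariant under left translations, wherever these are defined. Let $\mu$ be its image under inversion, which is right invariant.

Choose a nonzero $\chi\geq0$ in $C_c^\infty(Y)$. Since $y=\sigma(y)o$, the positive number $\int\chi(gy)\,d\mu(g)$ does not depend on $y\in Y$. We normalize it to be $1$. For $p>0$ put
\[
(I\omega)(g_1,\dots,g_{p-1};y)=\int\chi(gg_1\cdots g_{p-1}y)\,\omega(g,g_1,\dots,g_{p-1};y)\,d\mu(g).
\]
Locally in the remaining variables, the integrand has compact support in $g$ and takes values in a finite-dimensional subspace of $E$. So $I\omega$ is again a section of $\Omega^i\otimes E$.

In $I\delta\omega$, the first term of $\delta$ contributes $\omega$. The second contributes $-(I\omega)(g_2,\dots,g_p;y)$, by right invariance of $\mu$. The others contribute the remaining terms of $-\delta I\omega$. Hence $I\delta+\delta I=\mathrm{id}$ in positive degrees.
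\end{proof}

\subsection{The dimension of basic cohomology}

\begin{theorem}\label{thm:dimension}
$H^k(\G;\RR)=0$ for every $k>q$.
\end{theorem}

\begin{proof}
Call an open set $U_0\subset X$ \emph{good} if $H^k(\G;\RR_U)=0$ for all $k>q$ and all open $U\subset U_0$. The exact sequences
\[
0\to\RR_{U\cap U'}\to\RR_U\oplus\RR_{U'}\to\RR_{U\cup U'}\to0
\]
show that a union of two good sets is good. Since $X$ is compact, it suffices to find a good neighbourhood of each point $\rho(x)$.

Take $W$ as in Proposition~\ref{prop:slice}, and let $U$ be open with compact closure in $\rho(W)$. The support of $\RR_U$ is a closed set lying over $\rho(W)$. Restricting to $\rho^{-1}\rho(W)$ and then applying Lemma~\ref{lem:morita} gives
\[
H^\bullet(\G;\RR_U)\cong H^\bullet(\G|_W;\RR_U).
\]

Let $\Sigma_U\subset\Sigma$ be the preimage of $U$. It is $K$-invariant and open, and it is relatively compact by Proposition~\ref{prop:slice}(3). Put
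\[
E^b=H^b_c(\Sigma_U;\R).
\]
The product $Y\times\Sigma_U$ is homeomorphic to an open subset of the $q$-manifold $T$, and $Y\cong\R^j$. Therefore
\begin{equation}\label{eq:slicedim}
E^b\cong H_c^{b+j}(Y\times\Sigma_U;\R)=0\qquad\text{for }b>q-j.
\end{equation}
The action of $K$ is an automorphism of $K\times\Sigma_U$ over $K$. It induces an automorphism of the constant sheaf on $K$ with stalk $E^b$. Hence every vector of $E^b$ has open stabilizer.

By Proposition~\ref{prop:slice}, $\pi$ induces a simplicial map $\pi_\bullet:N_\bullet(\G|_W)\to N_\bullet\LL$. In degree $p$ it is the projection $N_p\LL\times\Sigma\to N_p\LL$. On both sides, $\RR$ is the inverse image of the sheaf of continuous functions on $G^p$. So $\RR_U$ is the external tensor product of $\RR$ with the constant sheaf on $\Sigma_U$, extended by zero.

Its support is proper over $N_p\LL$. Proper base change and the projection formula give
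\[
R^b\pi_{\bullet*}\RR_U\cong\RR\otimes E^b,
\]
with the last face map twisted by \eqref{eq:kappa}. The Leray spectral sequence is
\[
H^a(\LL;\RR\otimes E^b)\ \Longrightarrow\ H^{a+b}(\G|_W;\RR_U).
\]
Its terms vanish for $a>j$ by Lemma~\ref{lem:transitive}, and for $b>q-j$ by \eqref{eq:slicedim}. So the abutment vanishes above degree $q$. Thus any open neighbourhood of $\rho(x)$ with compact closure in $\rho(W)$ is good.
\end{proof}

\subsection{Primary and secondary classes}

\begin{theorem}\label{thm:vanishing}
Let $\F$ be an equicontinuous, quasi-analytic foliation of codimension $q$ on a closed topological manifold. Then $c(\nu)=0$ for every $c\in H^k(B\Top(q);\R)$ with $k>q$.
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:classes}, $c(\nu)=\gamma^*c_\G$. By \eqref{eq:factor}, $\gamma^*$ factors through $H^k(\G;\RR)$. This group is zero by Theorem~\ref{thm:dimension}.
\end{proof}

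For $k\geq q+2$, both $H^{k-1}(\G;\RR)$ and $H^k(\G;\RR)$ vanish. So the connecting map of $0\to\Z\to\RR\to\RR/\Z\to0$ is an isomorphism
\[
\beta:H^{k-1}(\G;\RR/\Z)\longrightarrow H^k(\G;\Z).
\]

\begin{definition}
For $c\in H^k(B\Top(q);\Z)$ with $k\geq q+2$, the \textbf{secondary class} of $\F$ associated to $c$ is
\[
\hat c(\F)=\gamma^*\beta^{-1}(c_\G)\in H^{k-1}(M;\R/\Z).
\]
\end{definition}

\begin{theorem}\label{thm:secondary}
The class $\hat c(\F)$ depends only on $c$ and $\F$, and its Bockstein is $c(\nu)$. If $\Phi:(M',\F')\to(M,\F)$ is a homeomorphism of foliated manifolds, then $\hat c(\F')=\Phi^*\hat c(\F)$.
\end{theorem}

\begin{proof}
The map $\gamma^*$ commutes with connecting homomorphisms. So the Bockstein of $\hat c(\F)$ is $\gamma^*c_\G=c(\nu)$.

Given a second atlas with transversal $T'$, consider the union of the two atlases. Let $\G^+\rightrightarrows T\sqcup T'$ be the groupoid of germs of uniform limits of holonomy maps. Every point of $T'$ has a neighbourhood that a holonomy map identifies with an open subset of $T$. Hence $\G^+$ inherits the charts and plaques of Proposition~\ref{prop:groupoid}, and Section~\ref{sec:char} applies to it.

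By Lemma~\ref{lem:morita}, the restrictions from $\G^+$ to $\G^+|_T$ and $\G^+|_{T'}$ are isomorphisms in cohomology. They are compatible with $\beta$, with the classes of Proposition~\ref{prop:classes}, and with the maps to the cohomology of $M$. So the two atlases give the same class. The last assertion follows by pulling an atlas back along $\Phi$.
\end{proof}

These classes are analogues of the Cheeger--Simons classes \cite{CS} of a Riemannian foliation. We do not prove here that the two constructions agree in the smooth case.

\section{Examples}\label{sec:examples}

\subsection{Suspensions}

\begin{example}\label{ex:nonsmooth}
Let a compact Lie group act continuously on a closed connected topological $q$-manifold $N$. Take a homomorphism to this group from the fundamental group of a closed manifold $P$. The suspension foliation is equicontinuous, because $N$ has an invariant metric. It is quasi-analytic by Newman's theorem.

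Neither $N$ nor the action has to be smoothable. Already for the trivial homomorphism, if $N$ has no smooth structure, the foliation of $P\times N$ is not homeomorphic to any smooth foliation.

Products also show that the bound in Theorem~\ref{thm:vanishing} cannot be lowered. For $N=\mathbb{CP}^{2m}$ we have $q=4m$ and $p_1(\nu)^m\neq0$.
\end{example}

\begin{example}
A secondary class can be nonzero when the primary class vanishes integrally. Let $\Gamma\subset SU(2)$ be the binary icosahedral group, acting on $S^2$ through its image $\bar\Gamma\subset SO(3)$. Foliate $M=(S^3\times S^2)/\Gamma$ by the images of the spheres $S^3\times\{\mathrm{pt}\}$. Here $q=2$, and we take $c=e^2$, where $e$ is the Euler class.

The groupoid $\G$ is equivalent to $\bar\Gamma\ltimes S^2$. Since $TS^2\oplus\R=S^2\times\R^3$ equivariantly, $c_\G$ is the pullback of $p_1(\R^3)\in H^4(\bar\Gamma;\Z)$. By naturality of $\beta$, the class $\hat c(\F)$ is the pullback of the corresponding element of $H^3(\bar\Gamma;\R/\Z)$.

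On $\Gamma$ we have $p_1(\R^3)=-4c_2(\mathbb C^2)$, and $c_2(\mathbb C^2)$ generates $H^4(\Gamma;\Z)=\Z/120$. So this element takes a value of order $30$ on the fundamental class of $S^3/\Gamma$, which generates $H_3(\Gamma;\Z)$.

The bundle $M\to S^3/\Gamma$ is trivial, since its structure group lifts to $SU(2)$. Hence $\hat c(\F)\neq0$, although $H^4(M;\Z)=0$.
\end{example}

\subsection{Foliations by curves}
In dimension one, Theorem~\ref{thm:vanishing} constrains the ambient manifold.

\begin{corollary}\label{cor:curves}
Let $M$ be a closed oriented topological manifold with an equicontinuous, quasi-analytic foliation by curves. Then all rational Pontryagin numbers of $M$ vanish, and so does its signature.
\end{corollary}

\begin{proof}
The formulas $(m,m')\mapsto(m,f_i(m'))$ define a map from a neighbourhood of the diagonal in $M\times M$ to the total space of $\nu$. Locally it is a product projection with fibre $\R$. The diagonal is a section of this map over the zero section of $\nu$. It extends to a neighbourhood of the zero section, one chart at a time, by Tietze's theorem.

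So the tangent microbundle of $M$ is the composite of $\nu$ with a microbundle of rank one. It is therefore isomorphic to $\nu\oplus\lambda$, with $\lambda$ of rank one \cite{Milnor}. Thus $M$ and $\nu$ have the same rational Pontryagin classes. Since $\dim M=q+1$, Theorem~\ref{thm:vanishing} and the signature theorem give the result.
\end{proof}

\begin{example}
The connected sum of a K3 surface with twelve copies of $S^1\times S^3$ has Euler characteristic zero, so it has smooth foliations by curves. Its signature is $-16$. By Corollary~\ref{cor:curves}, Proposition~\ref{prop:HS} and the Hilbert--Smith conjecture in dimension three \cite{Pardon}, it has no equicontinuous foliation by curves, even of class $C^0$.
\end{example}

\end{document}
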